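\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}

\title{Minimisers without self-intersections for the Allen-Cahn equation and the Plateau problem on arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct ordered families of global minimisers of the Allen-Cahn equation on a finitely generated group $G$, with asymptotics prescribed by an arbitrary action of $G$ on the line. No invariant measure, hyperbolicity or smallness of the Laplace term is assumed. It follows that a non-constant minimiser without self-intersections exists if and only if $G$ has a non-trivial left-orderable quotient. The construction also works on coverings of closed Riemannian manifolds. For periodic potentials on Cayley graphs we determine all asymptotic behaviours of such minimisers up to bounded error, which extends the existence theorem of Aubry and Mather from rotation vectors to group actions. Finally, we solve the equivariant Plateau problem for every action by homeomorphisms on an $\R$-tree, in every dimension and every metric.
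\end{abstract}

\section{Introduction}

Let $G$ be a group generated by a finite set $S=S^{-1}$, let $V\in C^1(\R)$ and let $\rho>0$. The Allen-Cahn equation for $x:G\to\R$,
\[
\rho\sum_{s\in S}(x_{gs}-x_g)=V'(x_g)\qquad(g\in G),
\]
is the Euler-Lagrange equation of the formal action
\begin{equation}\label{action}
W(x)=\sum_{g\in G}\Big(V(x_g)+\frac\rho4\sum_{s\in S}(x_{gs}-x_g)^2\Big).
\end{equation}
A \emph{global minimiser} is a configuration whose action cannot be lowered by changing finitely many values. Unless stated otherwise $V$ is a \emph{double well}: it is non-negative, vanishes at $c_0<c_1$ and is positive in between.

The group acts on configurations by $(hx)_g=x_{h^{-1}g}$. One says that $x$ has \emph{no self-intersections}, or is Birkhoff, if its translates are totally ordered pointwise. Minimisers with this property are the subject of Aubry-Mather theory. We determine on which groups they exist and how they can behave at infinity.

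By an \emph{action on the line} we mean an action by increasing homeomorphisms of $\R$ with no point fixed by the whole group. The group $G$ has such an action exactly when it has a non-trivial left-orderable quotient \cite{DNR}.

\begin{definition}\label{dp}
Given an action of $G$ on the line, a family $(x^t)_{t\in\R}$ of global minimisers solves the \emph{ordered Dirichlet problem at infinity} if it is non-decreasing in $t$, if $hx^t=x^{ht}$ for all $h$ and $t$, and if $x^t$ tends pointwise to $c_0$ as $t\to-\infty$ and to $c_1$ as $t\to+\infty$.
\end{definition}

Such a family has the form $x^t_g=\varphi(g^{-1}t)$, with $\varphi$ rising from $c_0$ to $c_1$. Each $x^t$ is thus a phase transition without self-intersections, whose phases at infinity are dictated by the action.

Our main result, theorem \ref{dirichlet}, is that this problem is solvable for every group, every action, every double well and every $\rho$. Theorem \ref{manifold} proves the same for the Allen-Cahn PDE and for the perimeter on coverings of closed manifolds. For periodic $V$, theorem \ref{periodic} shows that the role of the rotation vector is played by an arbitrary action commuting with $t\mapsto t+1$.

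For the Plateau problem the line can be replaced by a tree. Theorem \ref{plateau} associates to every action of $\pi_1(M)$ by homeomorphisms on an $\R$-tree an equivariant map from $\tM$ to the tree, such that the preimage of every half-tree minimises perimeter. In dimension at most seven, a taut foliation without null-homotopic closed transversals therefore gives rise to a minimal lamination in \emph{every} metric (corollary \ref{lamination}). We make no claim about the topology of its leaves.

\subsection{Motivation}

Mramor \cite{M1,M2} constructed minimisers with prescribed phases on the boundary of a hyperbolic group. He pointed out that the earlier theory on general groups only sees the abelianisation. Indeed, the theorems of Aubry-Le Daeron and Mather \cite{AL,Mat}, Moser and Bangert \cite{Mo,Ban}, Blank \cite{Bl}, Caffarelli-de la Llave \cite{CaL} and Valdinoci \cite{Va} all start from a rotation vector. In the extensions to non-abelian groups by Candel-de la Llave \cite{CL} and de la Llave-Valdinoci \cite{LV}, the datum is a homomorphism $G\to\R$. The same holds for the minimal laminations of Auer-Bangert, Daskalopoulos-Uhlenbeck and Backus \cite{AB,DU,Bac}. In our terms these are actions by translations. Mramor's construction needs no homomorphism, but it says nothing about self-intersections.

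Both alternatives of theorem \ref{dirichlet} occur among hyperbolic groups with finite abelianisation. For $n\ge2$, the $1/n$ surgery on the figure-eight knot is a hyperbolic homology sphere with left-orderable group \cite{BGW}. This group carries ordered phase transitions although it is perfect. The group of the Weeks manifold does not act on the line \cite{CD}, so every non-constant minimiser on it crosses one of its translates.

On the geometric side, Sullivan \cite{Su} showed that a smooth taut foliation is minimal for \emph{some} metric. The Moser-Bangert theory describes what survives of a linear foliation of a torus in an \emph{arbitrary} metric, and the corresponding question for general foliations is in the spirit of Gromov's foliated Plateau problem \cite{Gr}. Variational methods apply to isometric actions on trees \cite{GS}. In dimension three, Brittenham and Gabai \cite{Br,Ga} obtained combinatorial normal forms of essential laminations without using a measure.

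The difficulty with a general action is that there is no evident functional to minimise. For translations one integrates the local action of $\varphi$ over $t$ and obtains Percival's Lagrangian \cite{Mat,SL}. If $dt$ is not invariant, Jacobians appear and this integral has the wrong Euler-Lagrange equation. Instead we find $\varphi$ together with a calibration, as a fixed point. This resembles the existence proofs for markets with non-linear transfers in mathematical economics \cite{DG,GSV}. The calibrating inequality is a form of Young's inequality.

\subsection{Outline}

Section \ref{groups} collects facts about lines and trees. Section \ref{var} sets up a variational problem that covers both graphs and manifolds, and introduces the calibrations. Section \ref{DP} contains the fixed point argument and the results for actions on the line. Section \ref{PP} treats trees.

\section{Groups acting on lines and trees}\label{groups}

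The two constructions in this section are standard; compare \cite{DNR} and \cite{Fe}.

\begin{lemma}\label{realise}
Let a group act transitively, preserving the order, on a countable totally ordered set $O$ with more than one element. Then it has an action on the line for which $O$ embeds increasingly and equivariantly in $\R$, with image unbounded in both directions.
\end{lemma}

\begin{proof}
By transitivity $O$ has no largest or smallest element. The lexicographically ordered set $O\times\mathbb Q$ is isomorphic to $\mathbb Q$, and the action on the first factor extends to the completion $\R$. The orbit $O\times\{0\}$ is unbounded in both directions, so there is no fixed point.
\end{proof}

Let $(T,d)$ be an $\R$-tree, with arcs $[p,q]$. A \emph{half-tree} is a component of the complement of a point, and a \emph{finite subtree} is the convex hull of a finite set. An action on $T$ is \emph{topological} if it is by bijections that map each arc homeomorphically onto an arc. Every action by homeomorphisms is topological.

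Call a $C^1$ foliation of codimension one \emph{homotopically taut} if every leaf meets a closed transversal and no closed transversal is null-homotopic. On closed three-manifolds the first condition implies the second \cite{No}.

\begin{lemma}\label{dual}
If a closed manifold $M$ has a homotopically taut foliation, then $\pi_1(M)$ acts topologically and without a fixed point on an $\R$-tree dual to the foliation.
\end{lemma}

\begin{proof}
The universal cover contains no closed transversal. So each lifted leaf meets a foliated chart in at most one plaque, and separates the cover into two sides. Choose a countable invariant set of leaves with dense union, and let $A_i,A_i^*$ be their sides. Consider the functions $\omega$ from sides to $[0,1]$ such that $\omega(A^*)=1-\omega(A)$, and such that $A\subsetneq B$ implies $\omega(A)=0$ or $\omega(B)=1$. With the metric $\sum_i2^{-i}|\omega(A_i)-\omega'(A_i)|$ they form an $\R$-tree, the inverse limit of the finite trees dual to the first $i$ leaves. The group acts on it by homeomorphisms. A point $\xi$ off the chosen leaves defines $\omega_\xi(A)=1_A(\xi)$. Let $T$ be the convex hull of these points.

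Let $\omega\in T$. Covering a path by charts, we find $\xi,\xi'$ in a common chart with $\omega\in[\omega_\xi,\omega_{\xi'}]$. On the upper sides of the chosen leaves through this chart, $\omega$ falls from $1$ to $0$. Hence it is non-constant near some leaf $\lambda$. A closed transversal lifts to a line through $\lambda$ that is translated by a deck transformation $g$. Along this line $\omega$ is monotone and non-constant, so $g\omega\ne\omega$.
\end{proof}

\section{The variational problem}\label{var}

\subsection{Spin systems}

To treat graphs and manifolds together, we allow the value at a site to be a function. Put $I=[c_0,c_1]$ and let $(D,\mu)$ be a standard probability space. A \emph{spin} is a measurable function $u:D\to I$. Spins carry the $L^1$ topology, and $\bar u=\int u\,d\mu$. We write $\wedge$ and $\vee$ for the pointwise minimum and maximum. Let $E$ be a function from spins to $[0,\infty]$ such that:
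\begin{itemize}
\item[(E1)] the sets $\{E\le C\}$, $C<\infty$, are compact;
\item[(E2)] $E$ is \emph{submodular}, that is, $E(u\wedge v)+E(u\vee v)\le E(u)+E(v)$;
\item[(E3)] $E(u)=0$ if and only if $u\equiv c_0$ or $u\equiv c_1$.
\end{itemize}
For $s\in S$ let $D_s\subset D$ be measurable and let $\iota_s:D_s\to D$ be a measure-preserving injection. Given $\kappa>0$, a configuration of spins $x=(x_g)_{g\in G}$ has the formal action
\begin{equation}\label{spin}
W(x)=\sum_{g}\Big(E(x_g)+\frac\kappa2\sum_sQ_s(x_g,x_{gs})\Big),\qquad
Q_s(u,v)=\frac12\int_{D_s}(u-v\circ\iota_s)^2d\mu .
\end{equation}
We only consider configurations for which all $E(x_g)$ are finite. If $D=D_s$ is a point, $E=V$ and $\kappa=\rho$, we recover \eqref{action}. The restriction to values in $I$ is harmless, because truncating a competitor at $c_0$ and $c_1$ does not increase its action.

\subsection{Calibrations}

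For measurable $\vartheta:I^2\to[-1,1]$ and $u,v\in I$, put
\begin{equation}\label{young}
\Phi_\vartheta(u,v)=\frac12\iint_{y<u,\ y'>v}(1+\vartheta)\,dy\,dy'
+\frac12\iint_{y>u,\ y'<v}(1-\vartheta)\,dy\,dy'.
\end{equation}
This function is non-negative and Lipschitz, uniformly in $\vartheta$. It vanishes at $(c_0,c_0)$ and at $(c_1,c_1)$. For $u<u'$ and $v<v'$ we have
\[
\Phi_\vartheta(u',v')+\Phi_\vartheta(u,v)-\Phi_\vartheta(u,v')-\Phi_\vartheta(u',v)=-(u'-u)(v'-v),
\]
whatever $\vartheta$ is. The function $\frac12(u-v)^2$ satisfies the same identity. Hence
\begin{equation}\label{split}
\tfrac12(u-v)^2-\Phi_\vartheta(u,v)\ \text{ is a function of $u$ plus a function of $v$.}
\end{equation}

Let $\Theta$ be the set of families $\theta=(\theta_s)_{s\in S}$ with $\theta_s$ in the unit ball of $L^\infty(D_s\times I^2)$. It is convex, and it is compact and metrisable in the weak$^*$ topology. For $\theta\in\Theta$ define
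\begin{align*}
\Phi_s(u,v)&=\int_{D_s}\Phi_{\theta_s(\xi,\cdot,\cdot)}\big(u(\xi),v(\iota_s\xi)\big)\,d\mu(\xi),\\
H(u)=H_\theta(u)&=E(u)+\frac\kappa2\sum_s\big(Q_s(u,u)-\Phi_s(u,u)\big),\\
L_g(x)&=H(x_g)+\frac\kappa2\sum_s\Phi_s(x_g,x_{gs}).
\end{align*}

\begin{lemma}\label{telescope}
The functions $H$ and $L_g$ are submodular and vanish at the constants $c_0$ and $c_1$. If $x$ and $x'$ differ at finitely many sites, then
\[
W(x')-W(x)=\sum_g\big(L_g(x')-L_g(x)\big).
\]
\end{lemma}

\begin{proof}
By \eqref{split}, $Q_s(u,v)-\Phi_s(u,v)=b_s(u)+b'_s(v)$, where $b_s$ and $b_s'$ are integrals of pointwise functions of the spin. These satisfy (E2) with equality. Since $Q_s$ is submodular in the pair $(u,v)$, so are $\Phi_s$, $H$ and $L_g$. All terms vanish at $c_0$ and $c_1$. Finally, the $g$-th summand of \eqref{spin} exceeds $L_g(x)$ by $\frac\kappa2\sum_s(b'_s(x_{gs})-b'_s(x_g))$, and these terms telescope.
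\end{proof}

Thus $x$ is a global minimiser as soon as, for some $\theta$, every $x_g$ minimises $H$ and every $\Phi_s(x_g,x_{gs})$ vanishes.

\section{Ordered Dirichlet problem at infinity}\label{DP}

Fix an action of $G$ on the line. In the proofs, except in section \ref{per}, we identify the line with $(0,1)$ and extend the action to $[0,1]$.

\subsection{Hull functions}

For a probability measure $m$ on a compact set of spins, define
\[
\tau_m(\xi,y)=\int 1_{\{u(\xi)<y\}}\,dm(u),\qquad
\varphi^t(\xi)=c_0+\big|\{y\in I:\tau_m(\xi,y)<t\}\big|,
\]
where $0<t<1$. The first integrand is a continuous function of $u$ with values in $L^1(D\times I)$. So $m\mapsto\tau_m$ is continuous from the weak topology to $L^1$. The function $\tau_m$ is non-decreasing in $y$, and $\varphi^t$ is non-decreasing and left-continuous in $t$. By Fubini's theorem, $\int_0^1\bar\varphi^t\,dt=\int\bar u\,dm$.

\begin{lemma}\label{quantile}
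If $m$ is carried by a compact set $\mathcal A$ that is closed under $\wedge$ and $\vee$, then $\varphi^t\in\mathcal A$ for all $t$.
\end{lemma}

\begin{proof}
If $m$ has finite support, then $\varphi^t=\bigwedge_{m(B)\ge t}\bigvee_{u\in B}u$, where $B$ runs over subsets of the support. In general, approximate $m$ by finitely supported measures on $\mathcal A$. Their spins $\varphi^t$ converge to that of $m$ whenever $\{\tau_m=t\}$ is null. This excludes only countably many $t$, and left-continuity covers those.
\end{proof}

\subsection{Main lemma}

We use the Kakutani-Fan-Glicksberg theorem \cite{Gl}: a correspondence of a non-empty compact convex subset of a locally convex Hausdorff space into itself, with closed graph and non-empty convex values, has a fixed point.

\begin{lemma}[Main lemma]\label{main}
Let $b=\frac12(c_0+c_1)$. There are $\theta\in\Theta$ and a non-decreasing family of spins $(\varphi^t)_{0<t<1}$ such that:
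\begin{enumerate}
\item[(1)] $H\ge0$, while $H(\varphi^t)=0$ and $\Phi_s(\varphi^t,\varphi^{s^{-1}t})=0$ for all $t$ and $s$;
\item[(2)] $\varphi^t\to c_0$ as $t\to0$, $\varphi^t\to c_1$ as $t\to1$, and $\int_0^1\bar\varphi^t\,dt=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $C_0$ with $|H_\theta-E|\le C_0$ for all $\theta$, and put $\mathcal K=\{E\le C_0\}$. Let $\mathcal M$ be the set of probability measures on $\mathcal K$ with $\int\bar u\,dm=b$. It is compact and convex, and it is non-empty since $c_0,c_1\in\mathcal K$.

For $\theta\in\Theta$ let $\mathcal M(\theta)$ be the set of minimisers of $\int H_\theta\,dm$ in $\mathcal M$. It is convex, and non-empty because $H_\theta$ is lower semicontinuous. The function $H_\theta(u)-E(u)$ is continuous in $\theta$ and uniformly Lipschitz in $u$. So $\theta_n\to\theta$ implies $H_{\theta_n}\to H_\theta$ uniformly on $\mathcal K$, and the correspondence $\theta\mapsto\mathcal M(\theta)$ has closed graph.

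For $m\in\mathcal M$ let $\Theta(m)$ be the set of $\theta$ with
\begin{equation}\label{sign}
\theta_s(\xi,y,y')=\sign\big(\tau_m(\xi,y)-s\cdot\tau_m(\iota_s\xi,y')\big)
\end{equation}
at almost every point where the bracket is non-zero. This set is non-empty and convex. If $m_n\to m$, then $\tau_{m_n}\to\tau_m$ almost everywhere along a subsequence. Where the limiting bracket is non-zero, the signs are then eventually constant. Hence $m\mapsto\Theta(m)$ has closed graph too.

We obtain a pair with $m\in\mathcal M(\theta)$ and $\theta\in\Theta(m)$. Let $\varphi^t$ be the spins associated with $m$. If $y<\varphi^t(\xi)$ and $y'>\varphi^{s^{-1}t}(\iota_s\xi)$, then
\[
\tau_m(\xi,y)<t\le s\cdot\tau_m(\iota_s\xi,y'),
\]
so $\theta_s=-1$. If both inequalities on $y$ and $y'$ are reversed, then $\theta_s=1$ in the same way. By \eqref{young},
\begin{equation}\label{zero}
\Phi_s(\varphi^t,\varphi^{s^{-1}t})=0 .
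\end{equation}

The minimum of $\int H\,dm$ over probability measures on $\mathcal K$ with prescribed $\int\bar u\,dm$ is a finite convex function on $I$. Let $\ell$ be a supporting affine function at $b$. Then $H(u)\ge\ell(\bar u)$ on $\mathcal K$, with equality $m$-almost everywhere. Since $H(c_0)=H(c_1)=0$, we have $\ell\le0$ on $I$. Outside $\mathcal K$ we have $H>0$. Thus
\[
\mathcal A=\{u:H(u)=\ell(\bar u)\}
\]
is the set of minimisers, among all spins, of a submodular function. It is therefore closed under $\wedge$ and $\vee$, and it is compact. By lemma \ref{quantile} it contains every $\varphi^t$, and so also $\alpha=\lim_{t\to0}\varphi^t$ and $\beta=\lim_{t\to1}\varphi^t$.

Letting $t\to0$ in \eqref{zero} gives $\Phi_s(\alpha,\alpha)=0$. Hence
\[
E(\alpha)\le H(\alpha)=\ell(\bar\alpha)\le0 ,
\]
and likewise $E(\beta)=0$. As $\bar\alpha\le b\le\bar\beta$, condition (E3) forces $\alpha=c_0$ and $\beta=c_1$. Then $\ell(c_0)=\ell(c_1)=0$, so $\ell\equiv0$, and (1) follows.
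\end{proof}

The next corollary records consequences that do not involve $\theta$. We shall need them when $\kappa\to\infty$.

\begin{corollary}\label{compare}
For each $t$, the configuration $x_g=\varphi^{g^{-1}t}$ is a global minimiser of \eqref{spin}. If $z=c_0$ and $z'=c_1$ at all but finitely many sites, then
\begin{equation}\label{one}
W(x\wedge z)\le W(z),\qquad W(x\vee z')\le W(z').
\end{equation}
If moreover $z_g=z'_g=w$ for one spin $w$ and all $g\in S\cup\{\id\}$, then
\begin{equation}\label{two}
E(w)\le W(z)-W(x\wedge z)+W(z')-W(x\vee z').
\end{equation}
\end{corollary}

\begin{proof}
Every $L_g$ is non-negative and vanishes at $x$, so $x$ is a global minimiser by lemma \ref{telescope}. The same lemma gives $W=\sum_gL_g$ on the four configurations in \eqref{one}. By submodularity, $L_g(z)-L_g(x\wedge z)$ and $L_g(z')-L_g(x\vee z')$ are non-negative. This proves \eqref{one}. Keeping only $g=\id$, we see that the right side of \eqref{two} is at least
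\[
2L_{\id}(z)-L_{\id}(x\wedge z)-L_{\id}(x\vee z)\ge L_{\id}(z)=E(w)+\frac\kappa2\sum_sQ_s(w,w).\qedhere
\]
\end{proof}

\subsection{The Dirichlet problem on Cayley graphs}

\begin{theorem}\label{dirichlet}
Let $G$ be finitely generated, let $V$ be a double well and let $\rho>0$. The ordered Dirichlet problem at infinity is solvable for every action of $G$ on the line. Moreover, \eqref{action} has a non-constant global minimiser without self-intersections if and only if $G$ has a non-trivial left-orderable quotient.
\end{theorem}

\begin{proof}
Apply lemma \ref{main} and corollary \ref{compare} with $D$ a point. The configurations $x^t_g=\varphi^{g^{-1}t}$ solve the problem. They are non-constant, because every orbit accumulates at both ends of the line. Conversely, if $x$ is non-constant and has no self-intersections, then lemma \ref{realise} applies to $O=Gx$.
\end{proof}

\subsection{Periodic potentials}\label{per}

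For periodic $V$, the action \eqref{action} is the Frenkel-Kontorova model. Here absence of self-intersections means that the configurations $hx+k$, with $h\in G$ and $k\in\Z$, are totally ordered. For $G=\Z^d$ acting by translations, the following is the classical existence theorem.

\begin{theorem}\label{periodic}
Let $V(y+1)=V(y)$ and $\rho>0$. Let $G$ act on $\R$ by increasing homeomorphisms commuting with $t\mapsto t+1$. Then there is a non-decreasing $\varphi:\R\to\R$, with $\varphi(t+1)=\varphi(t)+1$ and $|\varphi(t)-t|\le1$, such that for every $t$ the configuration $x^t_g=\varphi(g^{-1}t)$ is a global minimiser without self-intersections.

Conversely, every configuration without self-intersections is at bounded distance from $g\mapsto g^{-1}t$, for some such action and some $t$.
\end{theorem}

\begin{proof}
We repeat the fixed point argument with $I=\R$ and $D$ a point. For a probability measure $m$ on $\R/\Z$ put
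\[
\tau_m(y)=\int(\lfloor y-u\rfloor+u)\,dm(u).
\]
Then $\tau_m(y+1)=\tau_m(y)+1$ and $y-1<\tau_m(y)\le y$. The derivative of $\tau_m$ is the periodic lift of $m$, and $m\mapsto\tau_m$ is continuous into $L^1_{\rm loc}$.

Let $R=2+\max_{s,t}|st-t|$. Let $\Theta$ consist of the families $\theta_s:\R^2\to[-1,1]$ that are invariant under $(y,y')\mapsto(y+1,y'+1)$ and equal $\sign(y-y')$ for $|y-y'|\ge R$. The integrals \eqref{young} are finite, and \eqref{split} and the identity in lemma \ref{telescope} remain valid. The function
\[
H_\theta(y)=V(y)-\frac\rho2\sum_s\Phi_s(y,y)
\]
is continuous and periodic, and depends continuously on $\theta$ in the uniform norm. As before, there is a pair $(m,\theta)$ for which \eqref{sign} holds and $m$ is carried by the minima of $H_\theta$.

Put $\varphi(t)=\sup\{y:\tau_m(y)<t\}$. Since $\tau_m$ is not constant near $\varphi(t)$, this point lies over the support of $m$, and so it minimises $H_\theta$. Equation \eqref{zero} holds as before. Hence $x^t$ is a global minimiser, and $hx^t+k=x^{ht+k}$.

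For the converse, apply lemma \ref{realise} to $G\times\Z$ and $O=\{hx+k\}$. The set $x+\Z$ is unbounded in $O$ in both directions, so after a conjugation $\Z$ acts by integer translations. Let $t$ be the image of $x$. If $t+k\le g^{-1}t\le t+k+1$, then $x+k\le g^{-1}x\le x+k+1$. Evaluating at $\id$ gives $k\le x_g-x_{\id}\le k+1$.
\end{proof}

\subsection{The Dirichlet problem on Riemannian coverings}

From now on $M$ is a closed Riemannian manifold of dimension at least two, and $\tM$ is a connected regular covering with deck group $G$. To $u:\tM\to I$ we associate one of two measures:
\[
e_u=\Big(\frac\rho2|\nabla u|^2+V(u)\Big)\vol,\qquad\text{or}\qquad e_u=|\nabla1_F|\quad\text{for }u=1_F,\ I=[0,1].
\]
We call $u$ \emph{admissible} if $u\in H^1_{\rm loc}$ in the first case, and if $u$ is the indicator of a set of locally finite perimeter in the second. Put $\mathcal W(u)=e_u(\tM)$. In both cases $e_u$ is local, and $e_{u\wedge v}+e_{u\vee v}\le e_u+e_v$. Its integrals against continuous non-negative weights are lower semicontinuous in $L^1_{\rm loc}$, and local bounds on $e_u$ give compactness in $L^1_{\rm loc}$ \cite{AFP,Mag}. Global minimisers are defined by compactly supported variations.

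We fix the following notation. The letters $v$ and $v'$ denote admissible functions that equal $c_0$ and $c_1$, respectively, outside a compact set. \emph{Cut-offs} for a compact set $K$ are functions $\chi,\chi'$ of these two types with $\chi=c_1$ and $\chi'=c_0$ near $K$.

\begin{lemma}\label{criterion}
An admissible $u$ is a global minimiser if, for all $v$ and $v'$,
\begin{equation}\label{onec}
\mathcal W(u\wedge v)\le\mathcal W(v),\qquad\mathcal W(u\vee v')\le\mathcal W(v').
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde u$ be admissible and equal to $u$ outside a compact set $K$. Take $v=(u\vee\tilde u)\wedge\chi$. Then $v$ and $u\wedge v$ agree outside $K$, and near $K$ they equal $u\vee\tilde u$ and $u$. So $e_u(K)\le e_{u\vee\tilde u}(K)$. Symmetrically $e_u(K)\le e_{u\wedge\tilde u}(K)$. Adding the two and using submodularity gives $e_u(K)\le e_{\tilde u}(K)$.
\end{proof}

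\begin{theorem}\label{manifold}
For either functional and every action of $G$ on the line, there is a non-decreasing family $(u^t)_{t\in\R}$ of global minimisers on $\tM$ such that $u^{gt}(g\xi)=u^t(\xi)$, and such that $u^t$ tends in $L^1_{\rm loc}$ to $c_0$ as $t\to-\infty$ and to $c_1$ as $t\to+\infty$.
\end{theorem}

\begin{proof}
Let $D\subset\tM$ be a bounded connected open set whose translates cover $\tM$, with normalised volume $\mu$. Choose a continuous $\zeta\ge0$, positive exactly on $D$, whose translates sum to $1$. Put
\[
S=\{s\neq\id:D\cap sD\ne\varnothing\},\qquad D_s=D\cap sD,\qquad\iota_s\xi=s^{-1}\xi .
\]
Let $E(u)=\int_D\zeta\,de_u$ if $u$ is admissible in $D$, and $E(u)=\infty$ otherwise. Conditions (E1)--(E3) hold; for (E1), note that spins are uniformly bounded. A function $v$ on $\tM$ defines the configuration $z_g=v(g\,\cdot)|_D$. For it all $Q_s(z_g,z_{gs})$ vanish, so $W(z)=\mathcal W(v)$ for every $\kappa$.

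Let $\varphi^t_\kappa$ be given by lemma \ref{main}. Apply \eqref{one} to a cut-off $\chi$ for the closure $K$ of $D\cup SD$. This gives
\[
E(\varphi_\kappa^t)+\frac\kappa2\sum_sQ_s(\varphi_\kappa^t,\varphi_\kappa^{s^{-1}t})\le\mathcal W(\chi)
\]
for all $\kappa$ and $t$. Choose $\kappa\to\infty$ along a sequence so that $\varphi^t_\kappa$ converges for rational $t$. By monotonicity it converges for all but countably many $t$. Along a further subsequence it converges for all $t$, to a limit $\varphi^t$.

In the limit $Q_s(\varphi^t,\varphi^{s^{-1}t})=0$. Therefore $u^t(g\xi)=\varphi^{g^{-1}t}(\xi)$, for $\xi\in D$, consistently defines admissible functions $u^t$. They are monotone in $t$ and equivariant. Lower semicontinuity turns \eqref{one} into \eqref{onec}, so they are global minimisers. It also turns \eqref{two} into
\begin{equation}\label{twoc}
E(w|_D)\le\mathcal W(v)-\mathcal W(u^t\wedge v)+\mathcal W(v')-\mathcal W(u^t\vee v'),
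\end{equation}
valid whenever $w$ is $G$-invariant and $v=v'=w$ on $K$.

It remains to identify the limits at the two ends. The function $\alpha=\lim_{t\to0}u^t$ is admissible and $G$-invariant. By lower semicontinuity, \eqref{twoc} holds with $\alpha$ in place of $u^t$. Take $w=\alpha$, $v=\alpha\wedge\chi$ and $v'=\alpha\vee\chi'$. The right side vanishes, so $\alpha$ is one of the constants $c_0,c_1$. The same holds for $\beta=\lim_{t\to1}u^t$. Since $\int_0^1\bar\varphi^t\,dt=b$ persists in the limit, $\alpha=c_0$ and $\beta=c_1$.
\end{proof}

\section{The equivariant Plateau problem}\label{PP}

We write $P(F)$ for the perimeter of $F\subset\tM$, and $P(F;B)$ for its part in $B$.

\begin{theorem}\label{plateau}
Let $G$ act topologically on an $\R$-tree $T$. Then there is a measurable equivariant map $U:\tM\to T$ such that $U^{-1}(Y)$ is a global minimiser of perimeter for every half-tree $Y$.
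\end{theorem}

We first solve a discrete problem, in which a weak force pulls the map towards a base point. We then show that the solutions do not escape to infinity when the force is removed.

\subsection{Discrete equilibria}

Triangulate $M$ and lift each top simplex once, so that the lifts are connected through facets. In this section $D$ denotes the interior of their union. Let $\Sigma$ consist of $\id$ and the elements $s$ for which $D$ and $sD$ share a facet. It is a symmetric generating set. Fix $r$ such that the interior $\Omega$ of $\Sigma^r\overline D$ contains $\overline D$, and fix a smooth domain $F_*$ with $\overline D\subset F_*\Subset\Omega$.

For $F\subset D$ of finite perimeter let $\sigma(F)$ be the area of its trace on $\partial D$, and put $\nu(F)=\vol(F)+\sigma(F)$. The Poincar\'e and trace inequalities on the simplices, chained through facets, give
\begin{equation}\label{iso}
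\min\{\nu(F),\nu(D\setminus F)\}\le C_1P(F;D).
\end{equation}

Choose successively finer finite partitions of $D$, indexed by $n$, into sets of finite perimeter. Their pieces and the translates of these are called \emph{cells}. By separability of $L^1\times\R$ we can arrange the following. Every set of finite perimeter in a finite union of translates of $\overline D$ is approximated, in $L^1$ and in perimeter, by unions of cells lying in the same translates. We also arrange that $F_*$ is a union of cells.

Let $c(C,C')$ be the area of the common reduced boundary of two distinct cells, and extend $c$ additively. A finite union of cells has $P(F)=c(F,F^c)$ \cite[Theorem 4.17]{AFP}.

Fix $o\in T$. Let $K_0=\{o\}$, and let $K_{j+1}$ be the convex hull of $\Sigma K_j$. These are increasing finite subtrees, and we may replace $T$ by their union, which is invariant.

\begin{lemma}\label{equilibrium}
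For every $n$ and $0<\eta\le1$ there is an equivariant map $U$, with a constant value $U_C$ on each cell of the $n$-th partition and with $U(D)\subset K_n$. It comes with numbers $z_p(C,C')$, $p\in T$, such that:
\begin{enumerate}
\item[(a)] $|z_p(C,C')|\le c(C,C')$ and $z_{gp}(gC,gC')=z_p(C,C')$;
\item[(b)] $z_p(C,C')=c(C,C')$ if $U_C\notin[p,U_{C'}]$;
\item[(c)] $z_p(C,C')+z_q(C',C)\ge0$ if $U_C\notin[p,q]$;
\item[(d)] if $C\subset D$ and $p\in K_n\setminus\{U_C\}$, then $\sum_{C'}z_p(C,C')\le\eta\vol(C)$, and if in addition $p=o$ the sum is at most $-\eta\vol(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equivariant maps of this kind form a finite power of $K_n$, which is a retract of a cube. For such a map, an integer $k$, and cells $C\subset gD$ and $C'\subset g'D$, put
\[
a(C,C')=c(C,C')\min\big\{1,\ k\,d(g^{-1}U_C,g^{-1}U_{C'})+k\,d(g'^{-1}U_C,g'^{-1}U_{C'})\big\}.
\]
These weights are symmetric, invariant and continuous in $U$, and they vanish if $U_C=U_{C'}$. For each $C\subset D$, replace $U_C$ by the unique minimiser on $K_n$ of the strictly convex function
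\[
q\mapsto\sum_{C'}a(C,C')\,d(q,U_{C'})+\eta\vol(C)\,d(q,o)+d(q,U_C)^2 .
\]
This operation is continuous, so it has a fixed point by Brouwer's theorem. At the fixed point put $z_p(C,C')=a(C,C')$ if $U_C\notin[p,U_{C'}]$, and $z_p(C,C')=-a(C,C')$ otherwise.

Property (a) is clear. Property (d) holds because the derivative of the above function at $U_C$, in the direction of $p$, is non-negative. If the sum in (c) is negative, then $U_C\ne U_{C'}$, $U_C\in[p,U_{C'}]$ and $U_{C'}\in[U_C,q]$. This forces $U_C\in[p,q]$, so (c) holds.

Now let $k\to\infty$ along an ultrafilter. The conditions on $U$ in (b), (c) and (d) are open, and $a(C,C')\to c(C,C')$ when the limiting values on $C$ and $C'$ differ. So the limit satisfies (a)--(d).
\end{proof}

\begin{lemma}\label{almost}
Let $Y\subset T$ be connected and let $X=\tM\setminus U^{-1}(Y)$. Let $F$ be a finite union of cells, each lying in a translate $gD$ with $gK_n\cap Y\ne\varnothing$. Then
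\begin{equation}\label{inward}
P(F\setminus X)\le P(F)+\eta\vol(F\cap X).
\end{equation}
\end{lemma}

\begin{proof}
Put $A=F\cap X$. For each cell of $A$ in $gD$, take $p\in gK_n\cap Y$, and add up the translated inequalities (d). Pairs of cells within $A$ contribute a non-negative amount by (c). By (b) and (a), the other terms give
\[
c(A,X^c)-c(A,X\setminus A)\le\eta\vol(A).
\]
Since $F\setminus X\subset X^c$ and $X\setminus A\subset F^c$, the left side is at least
$c(A,F\setminus X)-c(A,F^c)=P(F\setminus X)-P(F)$.
\end{proof}

\subsection{Uniform estimates}

Put $A_j=D\setminus U^{-1}(K_j)$. For $j\ge1$ let $Z_j$ be the sum of $c(C,C')$ over the pairs with $C\subset D$ and $C'\not\subset D$ whose values lie in two different components of $T\setminus K_j$. Put $Z_0=0$.

\begin{lemma}\label{flux}
With $Y$ running over the components of $T\setminus K_j$,
\begin{equation}\label{radial}
\sum_YP(U^{-1}(Y);D)+Z_j+\eta\vol(A_j)\le\sigma(A_j\setminus A_{j+1}).
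\end{equation}
\end{lemma}

\begin{proof}
By (d), the terms $z_o(C,C')$ with $C\subset A_j$ add up to at most $-\eta\vol(A_j)$. We estimate them from below.

Suppose $C'\subset D$. If $U_C$ and $U_{C'}$ lie in the same component $Y$, then the term and its reverse have non-negative sum by (c). Otherwise the term is $c(C,C')$ by (b). This accounts for the perimeters in \eqref{radial}.

Suppose $C'\subset sD$ with $s\in\Sigma\setminus\{\id\}$. We pair the term with its partner
\[
z_o(s^{-1}C',s^{-1}C)=z_{so}(C',C),
\]
which occurs in the sum exactly when $U_{C'}\notin sK_j$. Note that $[o,so]\subset K_1$. If $(C,C')$ is counted in $Z_j$, then the term and its partner both equal $c(C,C')$ by (b). Next let $U_C\notin K_{j+1}$. If the partner occurs, the two have non-negative sum by (c). If it does not, then $U_{C'}\in K_{j+1}$ and the term is non-negative by (b). All terms not yet accounted for have $C\subset A_j\setminus A_{j+1}$, and by (a) they add up to at least $-\sigma(A_j\setminus A_{j+1})$.
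\end{proof}

\begin{lemma}\label{tight}
There are $C_2$ and $\gamma<1$, independent of $\eta$, such that for each $\eta$ and all sufficiently large $n$ we have $\nu(A_j)\le C_2\gamma^j$ for all $j$.
\end{lemma}

\begin{proof}
Write $a_j=\nu(A_j)$. By \eqref{iso} and \eqref{radial},
\[
\min\{a_j,\nu(D)-a_j\}\le C_1(a_j-a_{j+1}).
\]
Once $a_j\le\nu(D)-\varepsilon$, the sequence therefore decays geometrically, at a rate depending only on $\varepsilon$. It suffices to find $\varepsilon>0$, independent of $\eta$, with $a_{r+2}\le\nu(D)-\varepsilon$ for large $n$. Suppose that this fails for infinitely many $n$. Below, $\varepsilon$ is taken small in terms of $D$, $\Omega$ and $F_*$ only.

For $1\le j\le r+1$, the right side of \eqref{radial} is less than $\varepsilon$. Apply \eqref{iso} to the sets $D\cap U^{-1}(Y)$. Their $\nu$-measures add up to more than $\nu(D)-\varepsilon$, so they cannot all be at most $\nu(D)/2$. Hence there is a component $Y_j$ of $T\setminus K_j$ with
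\[
\nu(D\setminus U^{-1}(Y_j))\le C_1\varepsilon .
\]

We claim that $sY_{j+1}\subset Y_j$ for $s\in\Sigma$ and $1\le j\le r$. The set $sY_{j+1}$ misses $sK_{j+1}\supset K_j$, so it lies in one component of $T\setminus K_j$. For $s=\id$ this is $Y_j$, because the preimages of $Y_j$ and $Y_{j+1}$ meet. For $s\ne\id$, if it were another component, then $Z_j$ would be at least the area of a facet minus $2C_1\varepsilon$. This contradicts $Z_j<\varepsilon$ and proves the claim.

It follows that $gY_{r+1}\subset Y_1$ for $g\in\Sigma^r$. So $X_n=\Omega\setminus U^{-1}(Y_1)$ has volume at most $C_1\varepsilon\,\#\Sigma^r$, and $Y_1$ meets $gK_n$ for these $g$. By lemma \ref{almost}, $X_n$ satisfies \eqref{inward} for all unions of cells $F\subset\Omega$. Taking $F=\Omega$ shows that a subsequence converges in $L^1$ to a set $X$. By lower semicontinuity and approximation,
\[
P(F\setminus X)\le P(F)+\vol(F\cap X)
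\]
for all $F\subset\Omega$ of finite perimeter.

We now use the usual density argument \cite{Mag}. Take for $F$ small concentric balls $B_\varrho$, and put $f(\varrho)=\vol(X\cap B_\varrho)$. Then $P(X\cap B_\varrho)\le2f'(\varrho)+f(\varrho)$ for almost all $\varrho$. If the centre lies in the support of $1_X$, the isoperimetric inequality gives $f(\varrho)\ge c'\varrho^{\dim M}$ for small $\varrho$, with uniform constants. For small $\varepsilon$ this forces $\vol(X\cap F_*)=0$.

Thus $F_*\setminus X_n\to F_*$, and $\limsup P(F_*\setminus X_n)\le P(F_*)$ by \eqref{inward}. Lower semicontinuity on the complement of $\overline D$ now shows that $P(X_n;D)\to0$. By \eqref{iso}, $\nu(X_n\cap D)\to0$. But $A_0\setminus A_1\subset X_n$, so \eqref{radial} with $j=0$ gives $\eta\vol(A_0)\to0$. This contradicts $\vol(A_0)\ge\vol(D)-\varepsilon$.
\end{proof}

\subsection{Minimal laminations}

\begin{proof}[Proof of theorem \ref{plateau}]
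Take $\eta_k\to0$, and $n_k\to\infty$ so fast that lemma \ref{tight} applies to the corresponding maps $U_k$. By lemma \ref{almost}, the preimages of a fixed half-tree have locally bounded perimeter as $k\to\infty$. Choose countably many half-trees such that finite subfamilies cut each $K_j$ into arbitrarily small pieces. Pass to a subsequence along which their preimages converge in $L^1(D)$.

By lemma \ref{tight}, $U_k$ is then Cauchy in measure on $D$. Its limit $U$ takes values in the compact set $K_j$ outside a set of volume $C_2\gamma^j$, and hence in $T$ almost everywhere. Extend $U$ equivariantly. Each $g\in G$ is uniformly continuous on each $K_j$, so $U_k\to U$ locally in measure on $\tM$.

Let $Y\subset T$ be non-empty, closed and connected, and let $Y_\delta$ be its closed $\delta$-neighbourhood. For all but countably many $\delta$ we have $U_k^{-1}(Y_\delta)\to U^{-1}(Y_\delta)$ in $L^1_{\rm loc}$. Apply lemma \ref{almost} to $Y_\delta$, let $k\to\infty$ and $\delta\to0$, and then approximate a general $F$ by unions of cells. Lower semicontinuity gives
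\[
P(F\cap U^{-1}(Y))\le P(F)
\]
for every bounded set $F$ of finite perimeter. The inequality passes to increasing unions of such sets $Y$. It therefore holds for every half-tree and for its complement. These are the two inequalities \eqref{onec}, and lemma \ref{criterion} finishes the proof.
\end{proof}

\begin{corollary}\label{lamination}
Let $M$ be a closed manifold with $2\le\dim M\le7$. Suppose that $\pi_1(M)$ acts topologically on an $\R$-tree without a fixed point. This holds if $\pi_1(M)$ has a non-trivial left-orderable quotient, or if $M$ has a homotopically taut foliation.

Then every Riemannian metric on $M$ has a non-empty minimal lamination whose leaves lift to boundary components of global perimeter minimisers in the universal cover. No complementary region of the lifted lamination is invariant under $\pi_1(M)$.
\end{corollary}

\begin{proof}
The case of a foliation is covered by lemma \ref{dual}. Let $U$ be given by theorem \ref{plateau}, and let $\mathcal E$ be the $L^1_{\rm loc}$ closure of the family of preimages of half-trees. It is a compact invariant family of minimisers. Any two members are nested up to taking complements, because this is true of half-trees.

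In these dimensions the boundaries of minimisers are smooth and have uniformly bounded curvature, and $L^1_{\rm loc}$ convergence implies convergence of the boundaries (see \cite{Mag,Bac}). So the union of the boundaries of members of $\mathcal E$ is closed. By the strong maximum principle, their components are equal or disjoint. Disjoint minimal hypersurfaces with uniformly bounded curvature and closed union form a lamination \cite[Theorem A]{Bac}, and this one descends to $M$.

On a complementary region, each preimage of a half-tree is null or conull, so $U$ is constant there almost everywhere. An invariant region would give a fixed point in $T$. In particular, the lamination is not empty.
\end{proof}

\end{document}
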